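\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Regular Separability of One Counter Nets]{A Short Proof that Regular Separability of One Counter Nets is PSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
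\keywords{Regular separability, one counter nets, pumping, size of separators}

\begin{document}

\begin{abstract}
Czerwi\'nski and Lasota proved that regular separability of languages of one counter nets is \pspace-complete. We give a short proof of this theorem. The upper bound rests on the pigeonhole principle and on $2\times2$ determinants, and needs neither semi-linear sets nor reachability in two-dimensional vector addition systems. The proof also shows that separable languages are separated by a nondeterministic automaton of single exponential size, and answers a question left open in their paper.
\end{abstract}

\maketitle

\section{Introduction}

Two languages are \emph{regular separable} if some regular language contains the first and has no word in common with the second. We study how to decide this property for languages of \emph{one counter nets} (OCN). These are finite automata with one non-negative counter that cannot be tested for zero, or equivalently, vector addition systems with states (VASS) of dimension one.

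\myparagraph{Motivation and context}
Regular separability is undecidable for context-free languages~\cite{SW76}. Czerwi\'nski and Lasota~\cite{CL19} showed that it is undecidable even for one counter automata with zero tests, but \pspace-complete for OCN. They approximate each net by a finite automaton that counts exactly below $n$ and modulo $n$ above, and prove that the languages are separable exactly when the two approximants are disjoint for some $n$. Their bound on $n$ is doubly exponential, too large for an exhaustive search in polynomial space, and they leave open whether it can be lowered. They decide the existence of $n$ by enumerating a semi-linear set instead. This is the longest part of their proof, and it relies on three substantial tools: linear path schemes and \pspace{} reachability for two-dimensional VASS~\cite{BFGHM15}, small descriptions of Parikh images of OCN~\cite{ACHKSZ16}, and bounds on solutions of linear Diophantine systems~\cite{P91}.

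Later work has generalized the decidability result. Czerwi\'nski and Zetzsche~\cite{CZ20} streamlined the approximation argument and allowed one of the two inputs to be any VASS. Their procedure ends with a call to the separability algorithm for VASS reachability sets~\cite{CCLP17a}, and does not give the \pspace{} bound. Keskin and Meyer~\cite{KM24} settled the case of two arbitrary VASS, which is Ackermann-complete. We know of no proof of the \pspace{} bound other than the original one.

\myparagraph{Our contribution}
We reprove the main theorem of~\cite{CL19} in the same setting: $\varepsilon$-transitions are allowed, acceptance is by final configuration, and integers are written in binary.

\begin{theorem}[\cite{CL19}]\label{thm:main}
The regular separability problem for OCN languages is \pspace-complete.
\end{theorem}

The parameter $n$ above is both a threshold and a modulus. We treat these two roles separately, and show that an exponential value suffices for each. For the threshold, we find at most four loops in a path of the product of the two nets, and pump them in one way for the first net and in another way for the second. For the modulus, we use the fact that raising a counter never disables a cycle. The algorithm then just tests pairs of finite automata for disjointness. None of the three tools above is needed, and we never have to decide whether the input languages intersect. We also obtain the following.

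\begin{theorem}\label{thm:size}
If the languages of two OCN are regular separable, then they are separated by a nondeterministic finite automaton (NFA) of size exponential in the size of the nets.
\end{theorem}

Apart from Savitch's theorem, the only result we import is the \pspace-hard problem of Fearnley and Jurdzi\'nski~\cite{FJ15}, from which~\cite{CL19} reduces as well.

Several ideas are borrowed. The shape of the approximants comes from~\cite{CL19}, as does the repair of a run by an early increasing loop and a late decreasing one (see also~\cite{CZ20}). The claim inside Lemma~\ref{lem:loops} is a self-covering argument in the style of Karp and Miller~\cite{KM69}, and a variant of the Non-negative Cycle Lemma of Czerwi\'nski, Lasota, L\"oding and Pi\'orkowski~\cite{CLLP19}. The case distinction in Lemma~\ref{lem:loops} resembles their thin--thick dichotomy and the L-shaped bands of~\cite{BFGHM15}. Integer combinations of cycles have been used for separability of Parikh automata~\cite{CCLP17b,CKZ24}. The lower bound uses the two complementary counters of~\cite{CL19}, with a simpler separator.

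\myparagraph{Organization}
Section~\ref{sec:ocn} fixes notation and Section~\ref{sec:approx} defines the approximants. Section~\ref{sec:upper} proves the upper bound and Theorem~\ref{thm:size}, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:remarks} returns to the question from~\cite{CL19}.

\section{One counter nets}\label{sec:ocn}

An OCN $\A$ over an alphabet $\Sigma$ has a finite set $Q$ of states, a finite set $T\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times Q\times\Z$ of transitions, and an initial and a final configuration, both in $Q\times\N$. A transition $(q,a,q',z)$ has \emph{label} $a$ and \emph{effect} $z$. It gives a \emph{step} from $(q,x)$ to $(q',x+z)$ whenever $x\ge0$ and $x+z\ge0$. A \emph{run} is a sequence of consecutive steps, and it is \emph{accepting} if it leads from the initial to the final configuration. Along a run or a path, labels are concatenated and effects are added. The language $L(\A)$ consists of the labels of accepting runs.

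By adding two states and two $\varepsilon$-transitions, we can make the initial and the final counter value equal to $0$. We can also give every state an \emph{idle} transition $(q,\varepsilon,q,0)$. Neither change affects the language.

\begin{example}
The OCN languages $\{a^ib^j\mid i<j\}$ and $\{a^ib^j\mid i>j\}$ are disjoint but not regular separable. A deterministic automaton with $r$ states cannot tell $a^kb^{2k}$ from $a^{2k}b^k$ when $k=r!$. Our inseparability argument has the same form: both words repeat the same loops, but with different exponents.
\end{example}

\myparagraph{Synchronized product}
Until Section~\ref{sec:lower}, fix two OCN $\A$ and $\B$ normalized as above, with state sets $Q$ and $P$, initial states $q_0,p_0$ and final states $q_f,p_f$. Their \emph{product} $\V$ is a graph on the set of states $Q\times P$. Any two transitions $(q,a,q',z)$ of $\A$ and $(p,a,p',z')$ of $\B$ with the same label give an edge from $(q,p)$ to $(q',p')$, with label $a$ and effect $(z,z')$. We write $\eff(\pi)\in\Z^2$ for the effect of a path $\pi$, and we call the counters of $\A$ and $\B$ by the names $x$ and $y$, respectively.

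Let $m=|Q|\cdot|P|$, and let $W$ be the least positive integer bounding the absolute values of the effects of all transitions. Put
\[
C=(m+2)W,\qquad M=C^{m+3}.
\]

\section{Regular over-approximation of OCN}\label{sec:approx}

Write $[x]=\min(x,M)$. The \emph{truncation} of $\A$ is a finite graph on $Q\times\{0,\dots,M\}$. Every step of $\A$ from $(q,x)$ to $(q',x+z)$ contributes an edge from $(q,[x])$ to $(q',[x+z])$, with the same label and with effect $z$. Thus the value $M$ stands for ``at least $M$''. Explicitly, a transition with effect $z$ gives an edge from the value $x$ to the value $x'$ if, and only if,
\begin{equation}\label{eq:edge}
x'=[x+z]\ge0,\qquad\text{or}\qquad x=x'=M,\qquad\text{or}\qquad x=M\le x'-z .
\end{equation}

For $n\ge1$, let $\A^{(n)}$ be the NFA that follows a path of the truncation from $(q_0,0)$ to $(q_f,0)$ and checks that its effect is divisible by $n$. It has $|Q|(M+1)n$ states. An accepting run of $\A$ has effect $0$, so
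\[
L(\A)\subseteq L(\A^{(n)}).
\]
The truncation of $\B$ and the NFA $\B^{(n)}$ are defined in the same way.

Let $\G$ be the product of the two truncations, formed in the same way as $\V$. We write its vertices as $(s,x,y)$, where $s$ is a state of $\V$ and $0\le x,y\le M$. Erasing $x$ and $y$ turns a path of $\G$ into a path of $\V$ with the same label and effect. A path of $\G$ is \emph{accepting} if it leads from $((q_0,p_0),0,0)$ to $((q_f,p_f),0,0)$. It is \emph{$n$-balanced} if it is accepting and its effect lies in $n\Z^2$. Idle transitions let us synchronize any two paths with the same label, and therefore
\begin{equation}\label{eq:balanced}
L(\A^{(n)})\cap L(\B^{(n)})\ne\emptyset\quad\iff\quad\G\text{ has an $n$-balanced path.}
\end{equation}

We use two properties of $\G$, each valid for both counters.
\begin{enumerate}
\item[(G1)] An edge changes a counter by at most $W$. If the counter is below $M$ at both ends of the edge, the change equals the effect of the edge on that counter.
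\item[(G2)] If there is an edge from $(s,x,y)$ to $(s',x',y')$, then there is an edge with the same effect from $(s,x,[y+1])$ to $(s',x',[y'+1])$.
\end{enumerate}
The first is immediate from the definition. For the second, raise the underlying step of $\B$ by one, and note that $[[y]+1]=[y+1]$ for all $y\in\N$.

\section{\pspace{} upper bound}\label{sec:upper}

Let $g=m(M+1)^2$ be the number of vertices of $\G$, and put
\[
D=gW,\qquad n_{\max}=(3D^2)^{16m^2}.
\]
The numbers $M$ and $n_{\max}$ have $O(m^3\log C)$ bits, which is polynomial in the size of the input. The first proposition below says that the threshold $M$ is high enough, and the second that a single small modulus is enough.

\begin{proposition}\label{prop:threshold}
If $\G$ has an $n$-balanced path for every $n\ge1$, then $L(\A)$ and $L(\B)$ are not regular separable.
\end{proposition}

\begin{proposition}\label{prop:modulus}
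There is a number $n_0$ with $M\le n_0\le n_{\max}$ such that, if $\G$ has an $n_0$-balanced path, then it has an $n$-balanced path for every $n\ge1$.
\end{proposition}

\begin{corollary}\label{cor:char}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $L(\A)$ and $L(\B)$ are regular separable;
\item[(b)] $L(\A^{(n_0)})$ and $L(\B^{(n_0)})$ are disjoint;
\item[(c)] $L(\A^{(n)})$ and $L(\B^{(n)})$ are disjoint for some $n\le n_{\max}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:balanced} and the two propositions, (a) implies (b). Clearly (b) implies (c). If (c) holds, then $L(\A^{(n)})$ contains $L(\A)$ and is disjoint from $L(\B)$.
\end{proof}

\myparagraph{Decision procedure}
For each $n\le n_{\max}$ in turn, test whether $\A^{(n)}$ and $\B^{(n)}$ accept a common word. This is a reachability question in a graph whose vertices have polynomially many bits, and whose edges are recognized in polynomial time using~\eqref{eq:edge}. Savitch's theorem answers it in polynomial space. This gives the upper bound of Theorem~\ref{thm:main}, and the separator $\A^{(n_0)}$ gives Theorem~\ref{thm:size}. It remains to prove the two propositions.

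\subsection{Proof of Proposition~\ref{prop:threshold}}

Consider an accepting path $\pi$ of $\G$, and let $(s_t,x_t,y_t)$ be its vertex at time $t$, that is, after $t$ edges. A \emph{loop} is a non-empty infix of $\pi$ that begins and ends in the same state of $\V$. The counter values at its two ends may differ. The \emph{type} of a loop is the pair of signs of its effect, such as $(+,0)$. The following definitions and Lemma~\ref{lem:ascent} are phrased for $x$, and apply equally to $y$.

The \emph{exact prefix} of $x$ is the longest prefix of $\pi$ on which $x<M$, and the \emph{exact suffix} is the longest such suffix. By (G1), the exact prefix gives a genuine run of $\A$ from the initial configuration, and the exact suffix gives a genuine run to the final configuration.

Let $1\le K\le M/C$, and suppose that $x_t\ge CK$ for some $t$. Take the first such $t$, and the last $t'<t$ with $x_{t'}<K$. The \emph{$K$-ascent} of $x$ is the part of $\pi$ strictly between the times $t'$ and $t$. It lies in the exact prefix of $x$, and $K\le x<CK$ holds throughout it.

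\begin{lemma}\label{lem:ascent}
The $K$-ascent of $x$ contains a loop with positive effect on $x$. If $y<K$ throughout the ascent, then it contains a loop of type $(+,0)$.
\end{lemma}

\begin{proof}
For $i=0,\dots,mK$, consider the first time after $t'$ at which $x\ge K+iW$. At that time $x<K+(i+1)W$, by (G1). Since $K+(mK+1)W\le CK$, we get $mK+1$ times within the ascent, with strictly increasing values of $x$. Two of them have the same state. If $y<K$ throughout, two of them have both the same state and the same value of $y$. By (G1), the infix between these two times is the required loop.
\end{proof}

Reversing $\pi$ and negating all effects preserves (G1) and the zero values at both ends, and we have used nothing else. So we have a mirror image of Lemma~\ref{lem:ascent}, about \emph{$K$-descents}, which lie in the exact suffix and contain loops with negative effect.

We say that a family of non-overlapping loops \emph{controls} $x$ if one of the following holds:
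\begin{enumerate}
\item[(i)] $x<M$ throughout $\pi$, and every loop of the family has effect $0$ on $x$;
\item[(ii)] some loops of the family have non-zero effect on $x$; the first of them has positive effect on $x$ and lies in the exact prefix of $x$; and the last of them has negative effect on $x$ and lies in the exact suffix of $x$.
\end{enumerate}

\begin{lemma}[Loop Lemma]\label{lem:loops}
Every accepting path of $\G$ has a family of non-overlapping loops that controls both counters.
\end{lemma}

\begin{proof}
Let $N=C^{m+2}$, so that $M=CN$.

\smallskip
\emph{Case 1: the two counters are never at least $N$ at the same time.}
If $x$ reaches $M$, then $y<N$ throughout the $N$-ascent and the $N$-descent of $x$. By Lemma~\ref{lem:ascent}, we can choose a loop of type $(+,0)$ in the ascent and a loop of type $(-,0)$ in the descent. The former precedes, and the latter follows, every time at which $x=M$. Likewise, if $y$ reaches $M$, choose loops of types $(0,+)$ and $(0,-)$ in its $N$-ascent and $N$-descent. The loops chosen for $x$ do not overlap those chosen for $y$, because $x\ge N$ on the former and $y\ge N$ on the latter. A counter that reaches $M$ now satisfies (ii), and a counter that does not satisfies (i).

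\smallskip
\emph{Case 2: $x_\tau\ge N$ and $y_\tau\ge N$ for some time $\tau$.}
We choose one or two loops before $\tau$ so that, for each counter, the requirement of (ii) on the first loop is met. The mirror argument supplies loops after $\tau$ that meet the requirement on the last loop, and together these form the desired family.

For $j=0,\dots,m$, let $t_j\le\tau$ be the first time at which $\max(x,y)\ge C^{j+1}$. Before $t_m$, both counters are in their exact prefixes. We claim that there is a loop $c$ of type $(+,0)$, $(0,+)$ or $(+,+)$ that ends before $t_m$.

Suppose that there is none of the first two types, and fix $j$. The counter that reaches $C^{j+1}$ at time $t_j$ has its $C^j$-ascent before $t_j$. By Lemma~\ref{lem:ascent}, the other counter cannot stay below $C^j$ throughout this ascent. So there is a time $\tau_j<t_j$ with
\[
C^j\le x_{\tau_j}<C^{j+1}\qquad\text{and}\qquad C^j\le y_{\tau_j}<C^{j+1}.
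\]
For $j<m$ we have $\tau_j<t_j\le\tau_{j+1}$. Hence both counters strictly increase along the times $\tau_0<\dots<\tau_m$. Two of these $m+1$ times have the same state, and they delimit a loop of type $(+,+)$. This proves the claim.

If $c$ has type $(+,+)$, we choose $c$ alone. Otherwise we may assume, by symmetry, that it has type $(+,0)$. Let $K=C^{m+1}$. As $y_\tau\ge CK$, the $K$-ascent of $y$ exists and ends before $\tau$. It comes after $c$, because $y<K$ before $t_m$. By Lemma~\ref{lem:ascent}, it contains a loop $c'$ with positive effect on $y$, which lies in the exact prefix of $y$. We choose $c$ and $c'$. The first loop with non-zero effect is then $c$ for the counter $x$, and $c'$ for the counter $y$.
\end{proof}

We can now prove the proposition. Let $R$ be a regular language containing $L(\A)$. We show that $R$ intersects $L(\B)$. Take a deterministic automaton for $R$, and let $k$ be the factorial of its number of states. For every word $w$, the words $w^k,w^{2k},w^{3k},\dots$ act identically on these states.

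Let $n=k\cdot M!$, and take an $n$-balanced path $\pi$, with loops $c_1,\dots,c_l$ given by Lemma~\ref{lem:loops}. Viewed in $\V$, the path factors as $\alpha_0c_1\alpha_1\cdots c_l\alpha_l$, where every $c_i$ is a cycle. For each tuple $e=(e_1,\dots,e_l)$ of positive multiples of $k$, consider the path
\[
\pi_e=\alpha_0\,c_1^{1+e_1}\,\alpha_1\cdots c_l^{1+e_l}\,\alpha_l
\]
of $\V$. Either the labels of all the paths $\pi_e$ belong to $R$, or none of them does. It thus suffices to show that some $\pi_e$ gives an accepting run of $\A$. By symmetry, some $\pi_{e'}$ then gives an accepting run of $\B$, and its label lies in $R\cap L(\B)$.

If $x$ satisfies (i), then $\pi$ gives an accepting run of $\A$, and repeating loops of effect $0$ preserves this. So any $e$ will do.

Suppose that $x$ satisfies (ii). Let $c_i$ and $c_j$ be the first and the last loop with non-zero effect on $x$, and let these effects be $a$ and $-a'$. Then $i<j$. Also $0<a,a'<M$, because the two loops lie in the exact prefix and the exact suffix. Hence $n/a$ and $n/a'$ are multiples of $k$. For positive integers $\mu$ and $\nu$, put
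\[
e_i=\mu n/a,\qquad e_j=\nu n/a',
\]
and let all the other entries of $e$ equal $n$. Since $\pi$ is $n$-balanced, the effect of $\pi_e$ on $x$ is $n(d+\mu-\nu)$ for an integer $d$ independent of $\mu$ and $\nu$. We take $\mu$ large and $\nu=\mu+d$, so that this effect is $0$.

Write $\pi_e=\rho_1\rho_2\rho_3$, where $\rho_1$ ends with the last copy of $c_i$, and $\rho_3$ starts with the first copy of $c_j$. The part $\rho_1$ arises from an initial part of the exact prefix by repeating loops with non-negative effect on $x$. It therefore gives a run of $\A$ from the initial configuration, ending with a counter value of at least $\mu n$. Symmetrically, $\rho_3$ gives a run of $\A$ to the final configuration. The part $\rho_2$ does not depend on $\mu$, so for large $\mu$ it can be executed after $\rho_1$. As the total effect is $0$, it ends with the value at which the run along $\rho_3$ starts. Thus $\pi_e$ gives an accepting run of $\A$, and Proposition~\ref{prop:threshold} is proved.\qed

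\subsection{Proof of Proposition~\ref{prop:modulus}}

In this subsection, a \emph{cycle} is a path of $\G$ that returns to its first vertex. A vertex $(s,x,y)$ is \emph{high} if $x=M$ or $y=M$. For a vertex $v$, let $E(v)\subseteq[-D,D]^2$ be the set of effects of cycles at $v$ of length at most $g$. There are exponentially many high vertices, but monotonicity lets us span all their sets $E(v)$ with few vectors.

\begin{lemma}\label{lem:span}
There is a set $F\subseteq[-D,D]^2$ of at most $4m$ integer vectors such that, for every high vertex $v$, the sets $E(v)$ and $F\cap E(v)$ span the same subspace of $\Q^2$.
\end{lemma}

\begin{proof}
For each state $s$, property (G2) gives a chain
\[
E(s,M,0)\subseteq E(s,M,1)\subseteq\dots\subseteq E(s,M,M),
\]
and a similar chain with the two counters exchanged. These $2m$ chains cover all high vertices. For each chain, list its vectors in order of first appearance, and put into $F$ those that are not in the span of their predecessors. Each chain contributes at most two vectors.
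\end{proof}

Define
\[
n_0=3D^2\cdot\prod_{\{f,f'\}}|\det(f,f')|,
\]
where the product ranges over all pairs of linearly independent vectors in $F\cup\{(1,0),(0,1)\}$. There are at most $\binom{4m+2}{2}\le15m^2$ pairs, and each factor is at most $2D^2$. So $M\le n_0\le n_{\max}$. Note that every non-zero coordinate of a vector of $F$ divides $n_0$.

Let $\pi$ be an $n_0$-balanced path, say $\eff(\pi)=n_0z$ with $z\in\Z^2$. Let $\Lambda$ be the subgroup of $\Z^2$ generated by the sets $E(v)$, for all high vertices $v$ on $\pi$. We claim that $\eff(\pi)\in\Lambda$.

Cut simple cycles out of $\pi$, one at a time, until no vertex repeats. A simple cycle that avoids high vertices has effect $(0,0)$, by (G1). Any other one can be rotated to start at a high vertex of $\pi$, so its effect is in $\Lambda$. The remaining path has fewer than $g$ edges, so its effect $r$ satisfies
\[
r\in[-D,D]^2\qquad\text{and}\qquad n_0z-r\in\Lambda .
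\]
By Lemma~\ref{lem:span}, the sets $\Lambda$ and $F\cap\Lambda$ span the same subspace of $\Q^2$. We distinguish cases according to its dimension.
\begin{itemize}
\item \emph{Dimension $0$.} Here $n_0z=r$. As $n_0>D$, this forces $z=(0,0)$.
\item \emph{Dimension $1$.} Take a non-zero $f\in F\cap\Lambda$. The vector $n_0z-r$ is parallel to $f$, so
\[
n_0\,|\det(z,f)|=|\det(r,f)|\le2D^2<n_0 .
\]
Hence $\det(z,f)=0$, and $z=(z_i/f_i)f$ for a non-zero coordinate $f_i$ of $f$. Since $f_i$ divides $n_0$, the vector $n_0z$ is an integer multiple of $f$.
\item \emph{Dimension $2$.} Take independent $f,f'\in F\cap\Lambda$. By Cramer's rule, $\det(f,f')\,z$ is an integer combination of $f$ and $f'$. Since $\det(f,f')$ divides $n_0$, so is $n_0z$.
\end{itemize}
In each case $n_0z\in\Lambda$, as claimed.

Thus there are cycles $\gamma_1,\dots,\gamma_l$ at vertices of $\pi$ and integers $a_1,\dots,a_l$, possibly negative, with
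\[
\eff(\pi)+a_1\eff(\gamma_1)+\dots+a_l\eff(\gamma_l)=(0,0).
\]
Given $n\ge1$, insert into $\pi$ exactly $(a_i\bmod n)$ copies of each $\gamma_i$. The result is an $n$-balanced path, and Proposition~\ref{prop:modulus} is proved.\qed

\section{\pspace{} lower bound}\label{sec:lower}

Call a run \emph{$b$-bounded} if all its counter values are at most $b$. We reduce from the following problem.

\begin{theorem}[\cite{FJ15}]\label{thm:fj}
Given an OCN $\A$ with initial and final counter value $0$, and a number $b$, with all integers in binary, it is \pspace-complete to decide whether $\A$ has a $b$-bounded accepting run.
\end{theorem}

The definition in~\cite{FJ15} also allows guards $g_1\le x\le g_2$ and a non-zero target value. These are inessential. Under the bound $b$, such a guard is simulated by the consecutive effects $-g_1$, $+g_1$, $+(b-g_2)$, $-(b-g_2)$, and the target value can be subtracted at the end.

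Given $\A$ and $b$, we construct two OCN $\B$ and $\B'$ whose alphabet is the set $T$ of transitions of $\A$. Both have the same states as $\A$. For each $t=(q,a,q',z)\in T$, the net $\B$ has the transition $(q,t,q',z)$, and the net $\B'$ has the transition $(q,t,q',-z)$. The net $\B$ goes from $(q_0,0)$ to $(q_f,0)$, and $\B'$ goes from $(q_0,b)$ to $(q_f,b)$.

The \emph{partial sums} of a word over $T$ are the effects of its prefixes. Both nets accept only paths of $\A$ from $q_0$ to $q_f$ with effect $0$. Among these, $\B$ accepts the paths whose partial sums are all at least $0$, and $\B'$ those whose partial sums are all at most $b$.

If $\A$ has a $b$-bounded accepting run, then $L(\B)$ and $L(\B')$ intersect, so they are not separable. Suppose that it has none. Let $R$ be the set of words in which every negative partial sum is preceded by a partial sum greater than $b$. This language is regular, since an automaton needs to track the partial sum only until it first leaves $\{0,\dots,b\}$. Clearly $L(\B)\subseteq R$. A word in $R\cap L(\B')$ would have no partial sum above $b$, and hence no negative one, so it would be a $b$-bounded accepting run of $\A$. Therefore $R$ separates $L(\B)$ from $L(\B')$.

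Since \pspace{} is closed under complement, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Final remarks}\label{sec:remarks}

\myparagraph{The original approximants}
The question in~\cite[Section~5]{CL19} concerns the automata $\A_n$ defined there, whose threshold and modulus are both $n$. Their states are $(q,c,\textsc{low})$ and $(q,c,\textsc{high})$ for $0\le c<n$. When $n\ge M$, sending these to $(q,[c])$ and $(q,M)$, respectively, maps transitions of $\A_n$ to edges of our truncation. The only case needing a check is a move from high to low mode. It requires $c+z<0$ and leads to the value $c'=(c+z)\bmod n$. Then $c'-z\ge n\ge M$, so~\eqref{eq:edge} holds. Moreover, every accepting run of $\A_n$ has effect divisible by $n$. Hence $L(\A_n)\subseteq L(\A^{(n)})$ for $n\ge M$.

By Corollary~\ref{cor:char}, if $L(\A)$ and $L(\B)$ are separable, then $L(\A_{n_0})$ and $L(\B_{n_0})$ are disjoint. The doubly exponential bound of~\cite{CL19} can thus be replaced by a single exponential one.

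\myparagraph{Size of separators}
Exponential size cannot be avoided in Theorem~\ref{thm:size}. The languages $\{a^k\}$ and $\{a^i\mid i>k\}$ are regular and disjoint, and have OCN of size $O(\log k)$. An NFA with at most $k$ states that accepts $a^k$ also accepts a longer power of $a$, so it does not separate them.

\begin{thebibliography}{99}

\bibitem{ACHKSZ16}
M.~F. Atig, D.~Chistikov, P.~Hofman, K.~Narayan Kumar, P.~Saivasan, and G.~Zetzsche.
The complexity of regular abstractions of one-counter languages.
In \emph{LICS}, pages 207--216, 2016.

\bibitem{BFGHM15}
M.~Blondin, A.~Finkel, S.~G\"oller, C.~Haase, and P.~McKenzie.
Reachability in two-dimensional vector addition systems with states is PSPACE-complete.
In \emph{LICS}, pages 32--43, 2015.

\bibitem{CCLP17b}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Regular separability of Parikh automata.
In \emph{ICALP}, 2017.

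\bibitem{CCLP17a}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Separability of reachability sets of vector addition systems.
In \emph{STACS}, 2017.

\bibitem{CL19}
W.~Czerwi\'nski and S.~Lasota.
Regular separability of one counter automata.
\emph{Logical Methods in Computer Science}, 15(2):20:1--20:27, 2019.
Conference version in \emph{LICS}, 2017. arXiv:1701.02808.

\bibitem{CLLP19}
W.~Czerwi\'nski, S.~Lasota, C.~L\"oding, and R.~Pi\'orkowski.
New pumping technique for 2-dimensional VASS.
In \emph{MFCS}, 2019. arXiv:1906.10494.

\bibitem{CZ20}
W.~Czerwi\'nski and G.~Zetzsche.
An approach to regular separability in vector addition systems.
In \emph{LICS}, 2020. arXiv:2007.00111.

\bibitem{FJ15}
J.~Fearnley and M.~Jurdzi\'nski.
Reachability in two-clock timed automata is PSPACE-complete.
\emph{Information and Computation}, 243:26--36, 2015.

\bibitem{KM69}
R.~M. Karp and R.~E. Miller.
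Parallel program schemata.
\emph{Journal of Computer and System Sciences}, 3(2):147--195, 1969.

\bibitem{KM24}
E.~Keskin and R.~Meyer.
On the separability problem of VASS reachability languages.
In \emph{LICS}, 2024. arXiv:2401.16095.

\bibitem{P91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In \emph{RTA}, 1991.

\bibitem{CKZ24}
E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche.
The complexity of separability for semilinear sets and Parikh automata.
arXiv:2410.00548, 2024.

\bibitem{SW76}
T.~G. Szymanski and J.~H. Williams.
Noncanonical extensions of bottom-up parsing techniques.
\emph{SIAM Journal on Computing}, 5(2):231--250, 1976.

\end{thebibliography}

\end{document}
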